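# On Unit Fractions with Denominators in Very Short Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M_r(N)$ be the least $M$ for which $r$ is a sum of distinct unit fractions with denominators in $(N,M]$. Croot estimated $M_r(N)$ for fixed $r$. We allow $r$ to vary with $N$, and to be very small or very large. If $r=N^{\theta-1}$, $0<\theta<1$, has a suitably smooth denominator, then typically $M_r(N)-N=N^{\max(\theta,1-\theta)+o(1)}$, and we give asymptotic formulas on both sides of $\theta=1/2$. We also prove a local–global principle with optimal error exponent, which for fixed $r$ determines $M_r(N)$ to within $O(N^{1/2+\epsilon})$.

## I. Introduction

For a rational $r>0$ and an integer $N\ge1$, let $M_r(N)$ be the least $M$ such that
$$r=\frac1{x_1}+\cdots+\frac1{x_k}\qquad\text{for some integers } N<x_1<\cdots<x_k\le M.$$
Comparison with an integral gives $M_r(N)-N>K$, where
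$$K:=(e^r-1)N.$$
Settling two problems of Erdős and Graham, Croot [5] proved that for fixed $r$,
$$M_r(N)=\Big(e^r+O_r\Big(\frac{\log\log N}{\log N}\Big)\Big)N,$$
and that the implied constant must be at least $re^r+o(1)$. His theorem suggests two further questions:

1. What happens when $r$ varies with $N$, and in particular when $r\to0$, so that $K=o(N)$?
2. What exactly governs the error term?

The related work of Martin [7], Bloom [1], Liu and Sawhney [6], and Conlon et al. [3] uses ranges of denominators whose endpoints have ratio bounded away from $1$. We know of no earlier theorem for intervals of length $N^\theta$ with $\theta<1$.

Call an integer *$y$-powersmooth* if every prime power dividing it is at most $y$. Let $\Psi(x,y)$ count the positive integers up to $x$ with no prime factor exceeding $y$. Our answer to the first question is as follows.

**Main Theorem.** *Fix $0<\epsilon<1/2$. Let $r$ and $N$ vary so that $K\to\infty$ and the denominator of $r$ is $K^{1-\epsilon}$-powersmooth. Put $M=M_r(N)$.*

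*(a) If $r\ge\epsilon$, then with $\lambda=\log\log M$ and $\mu=\min(r,\lambda)$,*
$$\sum_{N<n\le M}\frac1n=r+\frac{\mu\lambda-\mu^2/2+O_\epsilon(\mu\log\lambda)}{\log M}.$$
*In particular, for fixed $r$,*
$$M=\Big(e^r+(re^r+o(1))\frac{\log\log N}{\log N}\Big)N.$$

*In the remaining parts suppose that $r\to0$, and write $K=N^\theta$.*

*(b) If $\theta\ge1/2+\epsilon$, then $M-N\asymp_\epsilon rN$ and $\Psi(M,K)-\Psi(N,K)\sim rN$. If also $\theta\ge17/30+\epsilon$, or if the Riemann Hypothesis holds, then*
$$M-N\sim\frac{rN}{1+\log\theta}.$$

*(c) If $\theta\le1/2-\epsilon$, then $\lfloor rN\rfloor+1\le rM\le\lceil rN+\epsilon\rceil+o(1)$. Hence, whenever the fractional part $\{rN\}$ is at most $1-\epsilon$,*
$$M-N\sim\frac{1-\{rN\}}{r}.$$

*(d) If $\theta\to1/2$, then $M-N=N^{1/2+o(1)}$.*

Some condition on the denominator is needed, since each of its prime factors must divide some $x_i$. Part (a) shows that Croot's lower bound is sharp. Taken with $N=1$, it also replaces the constant $9/2$ by the optimal $1/2$ in his theorem [4] on the integers representable with denominators up to $M$.

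For the second question, write $R(D)=\sum_{n\in D}1/n$. Given integers $0\le N<M$, put
$$Y=\lfloor3\sqrt M\rfloor,\qquad L=\operatorname{lcm}(1,2,\dots,Y).$$
Call a set of integers $D\subseteq(N,M]$ *admissible* for $r$ if $L(r-R(D))\in\mathbb Z$. When admissible sets exist, let $\alpha(N,M)$ and $\beta(N,M)$ be the least and greatest values of $R(D)$ among them.

These are local quantities. Let $I_p$ be the set of $n\in(N,M]$ divisible by a power of the prime $p$ exceeding $Y$. As $Y^2>M$, the $I_p$ are disjoint, and the remaining integers form the set $\mathcal S$ of divisors of $L$ in $(N,M]$. Call $D_p\subseteq I_p$ *$p$-admissible* if $L(r-R(D_p))$ is $p$-integral. This is a single congruence, and $D$ is admissible exactly when every $D\cap I_p$ is $p$-admissible. Thus
$$\alpha=\sum_p\alpha_p,\qquad \beta=R(\mathcal S)+\sum_p\beta_p,\tag{1}$$
where $\alpha_p$ and $\beta_p$ are the extreme values of $R(D_p)$ over $p$-admissible sets.

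A representation of $r$ is itself admissible, so it can exist only if $\alpha\le r\le\beta$. This condition is very nearly sufficient, with no hypothesis on $r$.

**Local–Global Theorem.** *Let $\epsilon>0$, let $M$ be large in terms of $\epsilon$ alone, and let $0\le N<M$. If a rational $r$ has an admissible set and*
$$\alpha(N,M)+M^{-1/2+\epsilon}\le r\le\beta(N,M)-M^{-1/2+\epsilon},$$
*then $r=R(D)$ for some $D\subseteq(N,M]$. This is false with $M^{-1/2-\epsilon}$ in place of $M^{-1/2+\epsilon}$.*

**Corollary.** *Let $N$ be large in terms of $\epsilon$, and let $r\ge N^{-1/2+\epsilon}$ have a $3\sqrt N$-powersmooth denominator (for example, let $r$ be fixed). If $M^*$ is the least $M>N$ with $\beta(N,M)\ge r$, then*
$$M^*\le M_r(N)\le M^*+(M^*)^{1/2+\epsilon}.$$

Three things are left open. We do not evaluate $M^*$ in closed form beyond the precision of (a). For $1/2<\theta\le17/30$, part (b) reduces the unconditional problem to counting smooth numbers in short intervals, but does not solve it. In (c), the bounds on $rM$ differ by $1$ when $\{rN\}$ is very close to $1$.

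We next describe the method. Croot removes large primes one at a time and then applies Fourier analysis to very smooth numbers. In an interval of length $X^{1/2+\epsilon}$ near $X$, we do not know that a given prime has any very smooth multiples. We therefore use products $ab$, where $(a,b)$ runs through a chain of small squares along the hyperbola $ab=X$.

Fix $0<\delta\le1/100$, let $X$ be a large real number, and put
$$Y=\lfloor3\sqrt X\rfloor,\qquad z=\lfloor X^\delta\rfloor,\qquad Z=z\sqrt X.$$
Given $X^{2/5}\le V\le Y/2$, let $J=\lfloor V/z\rfloor$. For $0\le j\le J$ put $y_j=Y-jz$, and define *windows*, each of $z$ consecutive integers, by
$$A_j=(y_j-z,\,y_j],\qquad B_j=(X/y_j-z,\,X/y_j].$$
Let $\Lambda$ be the least common multiple of all their elements. Every positive integer up to $V$ divides $\Lambda$, and $\Lambda=\operatorname{lcm}(1,\dots,Y)$ when $V=Y/2$. For an integer $t$, define a set of divisors of $\Lambda$ by
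$$E_t=\{ab:\ a\in A_{j+t},\ b\in B_j,\ \gcd(a,b)=1,\ 0\le j,\,j+t\le J\}.$$

**Proposition 1.** *There is an absolute constant $c>0$ such that, for $X$ large in terms of $\delta$, some set $S\subseteq E_0\cup E_1\cup E_{15}$ of even cardinality has the following property. Every multiple $s$ of $1/\Lambda$ with*
$$|s-R(S)/2|\le cVZ/X^2$$
*equals $R(D)$ for some $D\subseteq S$.*

The choice $V=Y/2$ leads to the Local–Global Theorem. A shorter chain gives the next statement, which yields (c) and (d).

**Proposition 2.** *Fix $0<\eta\le1/100$, and let $k$ be a large integer. Suppose that $r>0$ has a $k^{1-\eta}$-powersmooth denominator and that $X_0:=k/r\ge k^{2-\eta}$. Then $r$ is a sum of distinct unit fractions whose denominators differ from $X_0$ by at most $k^{2\eta}(\sqrt{X_0}+X_0k^{-1.1})$.*

The Fourier framework for Proposition 1, including the positivity of the major arcs, is Croot's [5]. To control the other frequencies we pass divisibility from each window to the next, using the following lemma. Here $\|x\|$ is the distance from $x$ to the nearest integer, and $\overline m$ is the inverse of $m$ to the relevant modulus.

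**Lemma 1.** *For each $0<\eta<1$ there is $\kappa>0$ such that the following holds for large $X$. Let $1\le q\le X$, and let $g$ be an integer with $q\nmid g$. Among any $y\ge X^\eta$ consecutive integers $m$, at most $yX^{-\kappa}$ are coprime to $q$ and satisfy $\|g\overline m/q\|\le X^{-\eta}$.*

**Corollary to Lemma 1.** *Fix $0<\eta<1$, let $X$ be large, and let $q\le X$. In any set of $\lceil X^\eta\rceil$ consecutive integers there are distinct elements, coprime to $q$, whose inverses sum to any prescribed class modulo $q$.*

It is essential here that the interval may be in any position. For long intervals we need a further lemma, with only logarithmic losses.

**Lemma 2.** *Fix $0<\epsilon<1/2$. Let $p$ be a large prime and $(\log p)(\log\log p)^7\le y<p$. Every class modulo $p$ is a sum of the inverses of at most $3(\log p)(\log y)^6$ distinct integers in $((1-\epsilon)y,y]$.*

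The proof of Lemma 2 adapts the divisibility argument of Croot, as refined in [1] and [6]. The proof of Lemma 1 combines the classical method of divided differences with the device of lifting a congruence to the integers and applying the divisor bound, which Cilleruelo and Garaev [2] used for modular hyperbolas.

## II. Technical Lemmas

Implied constants may depend on the fixed parameters $\epsilon,\delta,\eta$. We write $e(x)=e^{2\pi ix}$, and use freely the divisor bound and the inequality $|\cos\pi x|\le e^{-\|x\|^2}$.

Among $y$ consecutive integers, $y\varphi(m)/m+O(2^{\omega(m)})$ are coprime to $m$. Hence, for large $X$ and $m\le X^2$,
$$\text{any } y\ge X^\eta\text{ consecutive integers include at least } 2y/\log X\text{ coprime to } m.\tag{2}$$

*Proof of Lemma 1.* Put $\nu=\lceil2/\eta\rceil$ and $w=X^{\eta/(8\nu^2)}$. It suffices to show that every interval $[m_0,m_0+w]$, $m_0\in\mathbb Z$, contains at most $X^{o(1)}$ of the integers in question, uniformly.

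After cancelling $\gcd(g,q)$, we may suppose that $\gcd(g,q)=1$ and $q>1$. Then $\|g\overline m/q\|\ge1/q$, so we may also suppose that $q\ge X^\eta$. Write the integers in question as $m_0+j$ with $j\in G$, and assume $|G|>2\nu$. Choose integers
$$a_j\equiv g\,\overline{(m_0+j)}\pmod q,\qquad |a_j|\le qX^{-\eta}.$$

By the pigeonhole principle there is a nonzero $f\in\mathbb Z[t]$ of degree at most $\nu$, with coefficients at most $q^{1/(\nu+1)}\le X^{\eta/2}$ in size, such that $q\mid f(-m_0)$. Thus $f(t)\equiv(t+m_0)f_1(t)\pmod q$ with $\deg f_1<\nu$, and
$$f(j)a_j\equiv gf_1(j)\pmod q\qquad(j\in G).$$

For distinct $j_0,\dots,j_\nu\in G$, put
$$\Delta=\prod_{i<l}(j_l-j_i),\qquad c_i=\Delta\Big/\prod_{l\ne i}(j_i-j_l).$$
These are nonzero integers of size at most $w^{\nu^2}$. One has $\sum c_iv_i=0$ exactly when some polynomial of degree less than $\nu$ takes the values $v_i$ at the $j_i$. Therefore $q$ divides $\sum c_if(j_i)a_{j_i}$. This sum has size at most
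$$(\nu+1)^2w^{2\nu^2}X^{\eta/2}\cdot qX^{-\eta}<q,$$
so it vanishes. Lagrange interpolation at $\nu$ points of $G$ now gives an integer $\Delta_0\ne0$ and a polynomial $U\in\mathbb Z[t]$, of degree less than $\nu$ and with coefficients $X^{O(1)}$, such that
$$\Delta_0f(j)a_j=U(j)\qquad\text{for all } j\in G.$$

Suppose that $f$ divides $U$ in $\mathbb Q[t]$. Choose the $j_i$ to avoid the zeros of $f$. Then the $a_{j_i}$ are values of a polynomial of degree less than $\nu$, and so
$$0=\sum_ic_ia_{j_i}\equiv g\sum_ic_i\overline{(m_0+j_i)}\equiv(-1)^\nu g\Delta\prod_i\overline{(m_0+j_i)}\pmod q.$$
This gives $q\mid\Delta$, which is impossible as $0<|\Delta|<X^\eta$.

So $f$ does not divide $U$. Dividing both by their primitive greatest common divisor, we obtain $f_0,U_0\in\mathbb Z[t]$, coprime over $\mathbb Q$, with $f_0$ nonconstant. As the degrees are bounded, their coefficients are again $X^{O(1)}$. If $j\in G$ and $f(j)\ne0$, then $f_0(j)$ divides $U_0(j)$. It therefore divides the resultant of $f_0$ and $U_0$, a nonzero integer of size $X^{O(1)}$. Since $f_0$ takes each value at most $\nu$ times, $|G|\le X^{o(1)}$. ∎

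*Proof of the Corollary to Lemma 1.* Let $m$ run over the given integers coprime to $q$, and let $q\nmid g$. By (2) and Lemma 1 with $\eta/3$, at least $X^\eta/\log X$ of them satisfy $\|g\overline m/q\|>X^{-\eta/3}$. Hence $\prod_m|\cos(\pi g\overline m/q)|<1/q$. By Fourier inversion, a uniformly random subset has any prescribed sum with positive probability. ∎

*Proof of Lemma 2.* Let $T=\log^2y$. Consider the products $m=qt$ of primes
$$t\in((1-\epsilon/2)T,T],\qquad q\in((1-\epsilon/2)y/T,\,y/T].$$
They are distinct, they lie in $((1-\epsilon)y,y]$, and there are $\gg y/(\log y\log\log y)$ of them. Given $h$ with $p\nmid h$, let $a_m$ be the least absolute residue of $h\overline m$ modulo $p$. Call $m$ *small* if $|a_m|<p/(2T)$.

Suppose that at least nine tenths of the products are small. Then for at least half of the $q$, the product $qt$ is small for at least four fifths of the $t$. Fix such a $q$. For small $m=qt$, the integer $ma_m$ is congruent to $h$ modulo $p$, is divisible by $q$, and has size less than $pq/2$. It thus has a value $u_q$ independent of $t$.

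For two such primes $q,q'$, the difference $u_q-u_{q'}$ has size less than $py$. It is divisible by $p$ and by at least three fifths of the $t$, whose product exceeds $y$. So $u_q=u_{q'}$. This common value is nonzero, has size less than $p^2$, and is divisible by at least half of the $q$. Hence $y/\log^2y\ll\log p$, a contradiction.

It follows that $\sum_m\|h\overline m/p\|^2\ge y/(\log y)^6$ whenever $p\nmid h$. Select each $m$ independently with probability $\vartheta=(\log p)(\log y)^6/y\le1/2$. Since $|1-\vartheta+\vartheta e(x)|\le e^{-4\vartheta\|x\|^2}$, the sum of the selected inverses has all nontrivial Fourier coefficients at most $p^{-4}$. So it lies in any given class with probability at least $1/(2p)$. By Chernoff's bound, more than $3\vartheta y$ integers are selected with probability at most $e^{-\vartheta y}<1/(2p)$. ∎

## III. Proof of Proposition 1

We first locate and count the sets $E_t$. We have $A_j\subseteq[1.4\sqrt X,3\sqrt X]$ and $B_j\subseteq[0.3\sqrt X,0.7\sqrt X]$, while $\sqrt X/3\le X/y_j\le0.7\sqrt X$. For $a\in A_{j+t}$ and $b\in B_j$,
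$$X-ab=(t+\sigma)zX/y_j+\sigma'za\qquad\text{with } 0\le\sigma,\sigma'<1.$$
Consequently, for $t\ge0$,
$$\frac{tZ}3\le X-n<(t+4)Z\quad(n\in E_t),\qquad \frac{(t-10)Z}3\le n-X\le tZ\quad(n\in E_{-t},\ t\ge1).\tag{3}$$
The $A_j$ are disjoint, and an integer lies in at most ten of the $B_j$. So (2) and the divisor bound give
$$|E_t|\le2Vz,\qquad\Big|\bigcup_{t\in\mathcal T}E_t\Big|\ge|\mathcal T|\,VzX^{-o(1)}\quad\text{for } \mathcal T\subseteq[-J/2,J/2].\tag{4}$$

Let $S_1=E_0\cup E_1$. By (3), the sets $S_1$ and $E_{15}$ are disjoint and lie in $(X-19Z,X]$. Put
$$\eta=\delta/100,\qquad u=\sqrt z,\qquad\ell=\lceil X^{3\eta}\rceil,\qquad Q(h)=\sum_{n\in S_1}\|h/n\|^2.$$
Note that $\sqrt Q$ is subadditive and that $\ell^5=o(u)$. We use two lemmas, whose proofs are given in Section IV.

**Lemma 3.** *For all $U\ge0$, at most $\exp(X^{2\eta}(1+U/u))$ classes $h$ modulo $\Lambda$ satisfy $Q(h)\le U$. In particular, fewer than $2^\ell$ satisfy $Q(h)\le u$.*

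**Lemma 4.** *There is an absolute constant $C\ge1$ such that every $h$ with $Q(h)\le\ell$ satisfies one of the following.*

1. *At least $Vu$ elements $n\in E_{15}$ have $\|h/n\|>1/V$.*
2. *There are integers $\xi\equiv h\pmod\Lambda$ and $x$ such that $|\xi|\le CX^2/(VZ)$, and $|\xi/n+x|\le C/V$ for all $n\in(X-19Z,X]$.*

Call $h$ *exceptional* if $Q(h)\le\ell$ and the first alternative holds. Single elements of $E_{15}$ may barely detect such an $h$, so we will switch them on and off in groups. A *bundle* is a set $T\subseteq E_{15}$ with $|T|\le V/(2C)$. Put $\gamma=1/(4C)$.

Given an exceptional $h$ and at most $Vu/2$ forbidden elements, there is a bundle $T$ avoiding them with $\|hR(T)\|\ge\gamma$. Indeed, among the permitted $n$ there are at least $V$ for which the signed distances from $h/n$ to the nearest integer have the same sign and exceed $1/V$ in size. Add these distances until the size of the sum first reaches $\gamma$. This takes at most $\gamma V+1$ terms, and the size is then at most $\gamma+1/2\le1-\gamma$.

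We choose disjoint bundles in rounds. Suppose that $T_1,\dots,T_{i-1}$ have been chosen in the current round. If some exceptional $h_i$ satisfies $\|h_iR(T_j)\|<\gamma/\ell$ for all $j<i$, choose a new bundle $T_i$ with $\|h_iR(T_i)\|\ge\gamma$. Otherwise end the round.

A round uses fewer than $\ell$ bundles. If not, consider a nontrivial combination $g=\sum_{i\le\ell}e_ih_i$ with $e_i\in\{-1,0,1\}$, and let $j$ be least with $e_j\ne0$. Then
$$\|gR(T_j)\|\ge\gamma-(\ell-1)\gamma/\ell>0,$$
so $\Lambda\nmid g$. Thus the $2^\ell$ subset sums of $h_1,\dots,h_\ell$ are distinct modulo $\Lambda$. Each has $Q\le\ell^3\le u$, contrary to Lemma 3.

Perform $\ell^4$ rounds. They use at most $\ell^5V\le Vu/2$ elements, so all the choices can be made. At the end, every exceptional $h$ satisfies
$$\sum_T\|hR(T)\|^2\ge\gamma^2\ell^2.\tag{5}$$

Let $\mathcal F$ consist of these bundles and the singletons from $S_1$. If necessary, add one unused singleton from $E_{15}$ so that the union $S$ has even cardinality. Let $D$ be the union of a uniformly random subfamily of $\mathcal F$. The probability that $R(D)\equiv s\pmod1$ is
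$$\frac1\Lambda\sum_{h\bmod\Lambda}e(-hs)\prod_{T\in\mathcal F}\frac{1+e(hR(T))}2.\tag{6}$$

By Lemma 3, the terms of this sum with $Q(h)>\ell$ have total size at most
$$\sum_{U\ge\ell}\exp\Big(X^{2\eta}\Big(1+\frac{U+1}u\Big)-U\Big)=o(1).$$
By (5), the exceptional terms have total size at most $2^\ell e^{-\gamma^2\ell^2}=o(1)$.

Every other $h$ satisfies the second alternative of Lemma 4. Put $x_T=\xi R(T)+x|T|$, so that $|x_T|\le1/2$ for all $T\in\mathcal F$. As $|S|$ is even, the corresponding term equals
$$e\big(\xi(R(S)/2-s)\big)\prod_{T\in\mathcal F}\cos(\pi x_T).$$
With $c=1/(4C)$, its real part is nonnegative. The term $h=0$ equals $1$, so (6) is positive. Finally, $R(S)$ and $s$ are $o(1)$, so the congruence $R(D)\equiv s\pmod 1$ is an equality. ∎

## IV. Proofs of Lemmas 3 and 4

Arrange the windows in the chain $A_0,B_0,A_1,B_1,\dots,A_J,B_J$, and call their elements *vertices*. The product of two coprime vertices from adjacent windows lies in $S_1$. For a vertex $v$, let
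$$Q_v(g)=\sum_{n\in S_1,\ v\mid n}\|g/n\|^2.$$
We will use the identity
$$\|g/(vv')\|=\|g\overline{v'}/v\|\qquad\text{when } \gcd(v,v')=1\text{ and } v'\mid g.\tag{7}$$

**Lemma 5.** *Suppose that $Q_v(g)\le4u$ for every vertex $v\nmid g$. Suppose also that, for some window and some $m\le X$, all but at most $z^{3/4}$ of the elements of that window coprime to $m$ divide $g$. Then $\Lambda\mid g$.*

*Proof.* Let $v$ lie in an adjacent window, and suppose that $v\nmid g$. By (2), the given window has at least $2z/\log X$ elements $v'$ coprime to $vm$. At most $z^{3/4}$ of them fail to divide $g$, and at most $4uX^{2\eta}$ have $\|g/(vv')\|>X^{-\eta}$. By (7), at least $z/\log X$ of them satisfy $\|g\overline{v'}/v\|\le X^{-\eta}$, contrary to Lemma 1.

So every element of an adjacent window divides $g$. Repeating the argument with $m=1$ reaches every window, including the original one. ∎

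*Proof of Lemma 3.* Let $Q(h)\le U$. Call a vertex $v$ *heavy* if $Q_v(h)>u$. By the divisor bound, the number $B$ of heavy vertices is at most $X^{o(1)}U/u$.

Put $w=\lceil X^\eta\rceil$. If $A_0$ contains $w$ consecutive integers none of which is heavy, let $A^*$ be such a block. Otherwise let $A^*=A_0$. In both cases $|A^*|\le w(B+1)$.

Record the set of heavy vertices, the set $A^*$, and the residue of $h$ modulo each member of these two sets. The number of possible records is at most $\exp(X^{2\eta}(1+U/u))$. It remains to show that if $h$ and $h'$ have the same record, then $\Lambda$ divides $g=h-h'$.

The heavy vertices and the elements of $A^*$ divide $g$, and every vertex that is not heavy has $Q_v(g)\le4u$. If $A^*=A_0$, Lemma 5 applies at once.

Otherwise no $a\in A^*$ is heavy. So all but at most $4wuX^{2\eta}\le z^{3/4}$ of the $b\in B_0$ satisfy $\|g/(ab)\|\le X^{-\eta}$ for every $a\in A^*$ coprime to $b$. By (2), (7) and Lemma 1, each such $b$ divides $g$. Now apply Lemma 5 to $B_0$. ∎

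*Proof of Lemma 4.* Suppose that the first alternative fails. Let $h_n$ be the least absolute residue of $h$ modulo $n$, and put $W=X/V\le X^{3/5}$. Then $|h_n|\le W$ for all but at most $Vu$ elements $n\in E_{15}$.

For $0\le j\le J-15$ and $b\in B_j$, call $(j,b)$ *bad* if more than $z^{2/3}$ of the $a\in A_{j+15}$ coprime to $b$ have $|h_{ab}|>W$. The number of bad pairs is at most $X^{o(1)}Vu/z^{2/3}=o(V)$.

Call $j$ *resonant* if
$$|xy_j-iX/y_j|\le X^{1/8}$$
for some integers $x,i$, not both zero, of size at most $14X^{1/10}$. This forces $xi>0$, and then the function $y\mapsto xy-iX/y$ has derivative at least $1$ in size. So each pair $(x,i)$ accounts for $O(X^{1/8}/z)$ indices, and there are $O(X^{1/5+1/8}/z)=o(J)$ resonant indices in all.

We may therefore choose a nonresonant $j\le J-15$ and $b,b+1\in B_j$ such that neither $(j,b)$ nor $(j,b+1)$ is bad. Let $G$ be the set of $a\in A_{j+15}$ coprime to $b(b+1)$ for which $|h_{ab}|\le W$ and $|h_{a(b+1)}|\le W$. It contains all but at most $2z^{2/3}$ of the elements of $A_{j+15}$ coprime to $b(b+1)$.

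For $a,a'\in G$ we can write
$$h_{a(b+1)}-h_{ab}=ax_a,\qquad h_{ab}-h_{a'b}=bi,\qquad h_{a(b+1)}-h_{a'(b+1)}=(b+1)i',$$
with integers $x_a,i,i'$ of size at most $7X^{1/10}$. These satisfy
$$ax_a-a'x_{a'}=(b+1)i'-bi,\tag{8}$$
and so
$$(x_a-x_{a'})y_j-(i'-i)X/y_j=O(zX^{1/10})=o(X^{1/8}).$$
Since $j$ is not resonant, $i=i'$, and $x_a$ has a value $x$ independent of $a$. Then (8) gives $i=x(a-a')$. Hence the integer
$$\xi:=h_{ab}-xab$$
is the same for all $a\in G$, and every $a\in G$ divides $h-\xi$.

By (2), $G$ meets both the first and the last quarter of its window. Thus $|x|bz/2\le2W$, so that $|x|\ll W/Z$. It follows that $|\xi|\ll WX/Z$ and that $|\xi+xn|\ll W$ throughout $(X-19Z,X]$, with absolute constants. These are the required inequalities.

They also give $Q(\xi)\ll|S_1|/V^2=o(1)$, so $Q(h-\xi)\le(\sqrt\ell+1)^2\le4u$. Lemma 5, with $m=b(b+1)$, shows that $\Lambda\mid h-\xi$. ∎

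## V. Proof of Proposition 2

Put $f=\lceil X_0/k^{2.2}\rceil$ and $X=X_0/f$. Then $X\le k^{2.2}$, and either $X=X_0$ or $X\ge k^{2.2}/2$. Apply Proposition 1 with $\delta=\eta/10$ and $V=k^{1-\eta}$, which lies between $X^{2/5}$ and $\sqrt X$. By (4), $|S|\le6Vz=o(k)$. The number $fr=k/X$ is a multiple of $1/\Lambda$.

Let $F_-$ and $F_+$ be the unions of $E_t$ and of $E_{-t}$, respectively, over $100\le t\le k^\eta$. By (4), each has at least $k$ elements. By (3), the elements of $F_-$ are at most $X-30Z$, those of $F_+$ are at least $X+30Z$, and all are within $(k^\eta+4)Z$ of $X$. In particular, both sets are disjoint from $S$.

Consider sets $D$ with $k-|S|/2$ elements. If $D\subseteq F_-$, then $R(D)+R(S)/2\ge k/X$. If $D\subseteq F_+$, then
$$R(D)+\frac{R(S)}2\le\frac{k-|S|/2}{X+30Z}+\frac{|S|/2}{X-19Z}<\frac kX.$$
Pass from the first kind of set to the second by exchanging one element at a time. Each exchange changes $R(D)$ by $O(k^\eta Z/X^2)$, so at some stage
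$$|fr-R(D)-R(S)/2|\le cVZ/X^2.$$
Proposition 1 supplies $D'\subseteq S$ with $R(D\cup D')=fr$. Multiplying every denominator by $f$ gives a representation of $r$. Its denominators differ from $X_0$ by at most
$$(k^\eta+4)zX_0/\sqrt X\le k^{2\eta}\big(\sqrt{X_0}+X_0k^{-1.1}\big).\qquad∎$$

## VI. Proof of the Local–Global Theorem and Its Corollary

Apply Proposition 1 with $X=M$, $V=Y/2$ and $\delta=\min(\epsilon/2,1/100)$, so that $\Lambda=L$. Put $\sigma=R(S)/2$, which is at most $M^{-1/2+\epsilon}$ by (4). The hypothesis gives $R((N,M])\ge2M^{-1/2+\epsilon}$, so $M-N>64Z$. By (3), $S$ and $E_{60}$ are disjoint subsets of $\mathcal S$.

Say that a set *fills* an interval if every multiple of $1/L$ in the interval is the reciprocal sum of a subset. If a set fills $[x,y]$, and $n$ is a new divisor of $L$ with $1/n\le y-x$, then the enlarged set fills $[x,y+1/n]$.

The set $S$ fills $[\sigma,\sigma+2/M]$. Adjoin the elements of $E_{60}$ one at a time. By (4), this adds more than $M^{-1/2}\log M$ to the length of the interval. Next adjoin the rest of $\mathcal S$ in decreasing order. For $n\ge Y/2$ the length is already sufficient. For $n<Y/2$, all integers in $(n,Y]$ have been adjoined, and their reciprocals sum to at least $1/n$. We conclude that $\mathcal S$ fills
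$$[\sigma,\ R(\mathcal S)-\sigma],$$
an interval of length at least $M^{-1/2}\log M$.

Now take an admissible set $D\subseteq\bigcup_pI_p$ with $R(D)=\alpha$. One prime at a time, replace $D\cap I_p$ by a $p$-admissible set with sum $\beta_p$. Each step changes $R(D)$ by at most
$$R(I_p)\le(1+\log M)/Y\le M^{-1/2}\log M.$$
By (1), the intervals $R(D)+[\sigma,R(\mathcal S)-\sigma]$ therefore cover $[\alpha+\sigma,\beta-\sigma]$, and one of them contains $r$. For that $D$, the number $r-R(D)$ is a multiple of $1/L$ in the interval filled by $\mathcal S$. This gives the representation.

To see that the exponent is optimal, take $N=\lfloor M/2\rfloor$ and consider the multiples $r$ of $1/L$ in $[M^{-1/2-\epsilon},2M^{-1/2-\epsilon}]$. There are $e^{(3+o(1))\sqrt M}$ of them, and each has $\alpha=0$ and $\beta\ge R(E_0)\ge M^{-1/2}$. A representation of such an $r$ has at most $2M^{1/2-\epsilon}$ terms, so only $e^{o(\sqrt M)}$ of them are representable. ∎

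*Proof of the Corollary.* The lower bound is immediate. For the upper bound we may assume $\epsilon\le1/50$. Let $M=M^*+\lfloor(M^*)^{1/2+\epsilon}\rfloor$. The empty set is admissible, so $\alpha(N,M)=0$.

With $X=M$, $V=Y/2$ and $\delta=\epsilon/2$, the set $E_0$ lies in $(M^*,M]$ and has $R(E_0)\ge M^{-1/2+\epsilon/3}$. Adjoining it to a set attaining $\beta(N,M^*)$ shows that $\beta(N,M)\ge r+M^{-1/2+\epsilon/3}$. Apply the theorem with $\epsilon/3$. ∎

## VII. Proof of Main Theorem

We begin with a remark about $p$-admissible sets. If the power of $p$ in the denominator of $r$ is at most $Y$, the empty set is $p$-admissible.

Now let $q>Y$ be a power of $p$ such that $qr$ is $p$-integral and $(M-N)/q\ge2M^\eta$. A set of integers $qm$ with $p\nmid m$ is $p$-admissible if $\sum\overline m\equiv qr\pmod q$. Applying the Corollary to Lemma 1 to the largest $\lceil M^\eta\rceil$ integers $m\le M/q$ gives:

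$(*)$ *There is a $p$-admissible set of at most $\lceil M^\eta\rceil$ elements, all exceeding $M-2qM^\eta$. If $q=p$, there is also one that omits at most $\lceil M^\eta\rceil$ elements of $I_p$.*

**Proof of (a).** For the moment let $M$ be any large integer such that $N\le(1-\epsilon/2)M$ and the denominator of $r$ is $M^{1-\epsilon}$-powersmooth. By $(*)$ with $\eta=\epsilon/2$, admissible sets exist and $\alpha\ll M^{-\epsilon/2}$. With $\rho=\log(M/N)$, we claim that
$$R((N,M])-\beta=\frac1{\log M}\Big(\int_0^\lambda\min(t,\rho)\,dt+O(\min(\lambda,\rho)\log\lambda)\Big).\tag{9}$$
By (1), the left side is $\sum_p(R(I_p)-\beta_p)$. Put $y_-=\frac12\log M$ and $y_+=\lambda^7\log M$.

The primes $p\le Y$ contribute at most
$$\sum_{p\le Y}\frac{1+\log M}{\max(Y,p^2)}\ll M^{-1/5}.$$

For $Y<p\le M/y_+$, apply Lemma 2 with $y=M/p$ and $\epsilon/2$. It makes $I_p$ admissible at $p$ by deleting $O((\log M)\log^6(M/p))$ elements, all above $M/2$. Summing over dyadic ranges, these primes contribute $\ll\lambda^6/y_+\ll1/\log M$.

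For $p>M/y_-$ we have $\beta_p=0$, by the argument of [5]. Indeed, $p$ does not divide the denominator of $r$. A nonempty $p$-admissible set of integers $pm$ would therefore make $p$ divide $\operatorname{lcm}(1,\dots,\lfloor y_-\rfloor)\sum1/m$, a positive integer of size at most $M^{1/2+o(1)}$.

So the left side of (9) lies between $\Sigma(y_-)$ and $\Sigma(y_+)+O(1/\log M)$, where $\Sigma(y)=\sum_{p>M/y}R(I_p)$. For $y=y_\pm$, the prime number theorem gives
$$\Sigma(y)=\sum_{m<y}\frac1m\sum_{\max(M/y,\,N/m)<p\le M/m}\frac1p=\sum_{m<y}\frac1m\Big(\frac{\min(\log(y/m),\rho)}{\log M}+O\Big(\frac{\lambda^2}{\log^2M}\Big)\Big).$$
Comparing with an integral and using $\log y_\pm=\lambda+O(\log\lambda)$ proves (9).

Now let $M=M_r(N)$. Both $M$ and $M-1$ satisfy the conditions above. We have $\beta(N,M)\ge r$. Since $r$ has no representation in $(N,M-1]$, the Local–Global Theorem gives $\beta(N,M-1)<r+M^{-1/3}$. Hence (9) holds with $r$ in place of $\beta$.

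It remains to replace $\rho$, which exceeds $r$, by $r$. If $r\ge\lambda$, this changes nothing. If $r<\lambda$, then $\rho\le R((N,M])+1/N\le\lambda+2$. So $N\gg M/\log M$ and $\rho-r\ll\lambda^2/\log M$, which is negligible. Finally, $\int_0^\lambda\min(t,r)\,dt=\mu\lambda-\mu^2/2$.

**Proof of (b).** Here $K\sim rN$. Put $\Phi(H)=\Psi(N+H,K)-\Psi(N,K)$. For integers $K\le H\le N$, Chebyshev's method of factoring $\prod_{N<n\le N+H}n$ gives
$$(H-\Phi(H))\log K+\sum_{p\le K}\lfloor H/p\rfloor\log p\le H\log(2N).$$
Therefore $\Phi(H)\ge(2-1/\theta-o(1))H\ge\epsilon H$.

Fix $0<\zeta<1$, and let $H$ be least with $\Phi(H)\ge(1+\zeta)K$. Then $K\le H\ll K$. Put $M=N+H$, and fix a small $\eta<\epsilon$. We can apply $(*)$, with $\eta/4$, whenever $q\le K^{1-\eta}$. The total number of elements used or omitted in this way is $O(K^{1-\eta}M^{\eta/4})=o(K)$. Thus admissible sets exist and $\alpha=o(r)$.

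Moreover, some admissible set contains all the integers counted by $\Phi(H)$, apart from:

- the $o(K)$ integers omitted for the primes $Y<p\le K^{1-\eta}$;
- the $O(H/\sqrt Y+Y)=o(K)$ integers in the sets $I_p$ with $p\le Y$;
- the integers with a prime factor in $(K^{1-\eta},K]$, of which there are $O_\epsilon(\eta K)$ for large $K$.

Taking $\eta$ small enough gives $\beta\ge(1+\zeta/2)r$. Since $M^{-1/2+\epsilon/2}=o(r)$, the Local–Global Theorem gives $M_r(N)\le N+H$. As $\zeta$ is arbitrary, $H_0=M_r(N)-N$ satisfies $K<H_0\ll K$ and $\Phi(H_0)\le(1+o(1))K$.

Conversely, a representation in $(N,N+H_0]$ has more than $rN$ terms. None is divisible by a prime $p>H_0$, because such a prime divides at most one integer of the interval and does not divide the denominator of $r$. Only $O(H_0\sum_{K<p\le H_0}1/p)=o(K)$ of the terms have a prime factor in $(K,H_0]$. Hence $\Phi(H_0)\sim K$.

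For the last assertion we use a theorem of Younis [8, Theorems 1.1 and 1.3], of which we need the following case. For fixed $\theta_0>17/30$, or fixed $\theta_0>1/2$ under the Riemann Hypothesis,
$$\Psi(x+h,y)-\Psi(x,y)\sim\frac hx\,\Psi(x,y)$$
uniformly for $x^{\theta_0}\le h\le x$ and $\sqrt x\le y\le x$. Since $\Psi(N,N^\theta)\sim(1+\log\theta)N$ for $1/2\le\theta\le1$, we get $(1+\log\theta)H_0\sim K$.

**Proof of (c).** Any representation has at least $\lfloor rN\rfloor+1$ terms, each at least $1/M_r(N)$. This is the lower bound.

For the upper bound apply Proposition 2 with $k=\lceil rN+\epsilon\rceil$ and $\eta=\epsilon/100$. Here $k\sim K$ and $X_0=k/r\sim N$, so its hypotheses hold. The denominators differ from $k/r$ by at most
$$\frac{k^{2\eta}}r\Big(\frac k{\sqrt{X_0}}+k^{-0.1}\Big)=o(1/r).$$
As $k/r\ge N+\epsilon/r$, they all lie in $(N,(k+o(1))/r]$.

**Proof of (d).** Fix a small $\eta>0$, and apply Proposition 2 with $k=\lceil r(N+N^{1/2+2\eta})\rceil\sim K$. Both $k$ and $1/r$ are $N^{1/2+o(1)}$, so every denominator is
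$$N+N^{1/2+2\eta}+O(N^{1/2+\eta+o(1)}).$$
Thus $K<M_r(N)-N\le2N^{1/2+2\eta}$ for large $N$. Since $\eta$ is arbitrary, this completes the proof. ∎
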